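\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Hodge Laplacians on manifolds and simplicial complexes]{On the Equivalence of Hodge Laplacians on Manifolds and Simplicial Complexes}
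\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We show that the $L^2$-Hodge theory of an arbitrary Riemannian manifold, complete or not, is carried by a single weighted triangulation. The self-adjoint extensions of the smooth and the discrete Hodge Laplacian correspond bijectively. Corresponding extensions have the same essential spectrum, unitarily equivalent absolutely continuous parts and arbitrarily close resolvents. The same holds for ideal boundary conditions, where the cohomology is preserved as well. Conversely, the Hilbert complexes of every locally finite, finite dimensional weighted simplicial complex are realized in this sense on a weighted manifold. As applications, form uniqueness for the up- and down-Laplacian does not imply it for the Hodge Laplacian, and the Hodge spectrum of every closed manifold is a limit of rescaled spectra of unweighted triangulations.
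\end{abstract}
\maketitle

\section{Introduction}

The Laplacian of a simplicial complex was introduced by Eckmann \cite{E} as a combinatorial counterpart of the Hodge Laplacian on differential forms, and the two operators have been compared ever since. For infinite complexes, Bartmann and Keller \cite{BK} developed a general theory in which every simplex carries an arbitrary positive weight, see also \cite{BK2,BK3,EJ}. It displays the phenomena known from non-compact manifolds: Dirichlet and Neumann Laplacians which may differ, several Hilbert complexes, and a Gaffney theorem. As for graphs \cite{KLW}, such results are modelled on the smooth theory but proved separately. This raises the question whether there is an actual correspondence behind the analogy.

In dimension one there is. The self-adjoint extensions of a Laplacian on a metric graph are in bijection with those of an associated weighted graph Laplacian, see \cite{KN}. In higher dimensions, the known comparisons rely on uniform control of the geometry. On closed manifolds, Dodziuk and Patodi \cite{D1,DP} proved convergence of eigenvalues under subdivision, see \cite{Wa} for a recent treatment. They use the inner product of Whitney forms, which is not given by a weight. With weights, there are convergence results for functions on closed manifolds \cite{Au,BIK} and for well-centered meshes of Euclidean domains \cite{GP}. Without weights, eigenvalues have been compared up to constants \cite{Ma}. On open manifolds, $L^2$-cohomology is computed by a triangulation under bounded geometry assumptions \cite{D2,GKS}. However, in that case all discrete operators are bounded, so boundary conditions at infinity do not occur.

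In this paper we establish the correspondence without any assumption on the manifold. Our main result, Theorem~\ref{main}, provides for every connected Riemannian manifold, possibly with a smooth density, one weighted triangulation of bounded vertex degree with the following properties.
\begin{itemize}
\item[(1)] The ideal boundary conditions of the de Rham complex and of the simplicial cochain complex are in bijection. Corresponding ones have isomorphic reduced and unreduced cohomology.
\item[(2)] The self-adjoint extensions of the two Hodge Laplacians are in bijection, and so are those of the two Gauss-Bonnet operators. The deficiency indices agree.
\item[(3)] In all these cases, corresponding operators have the same essential spectrum and unitarily equivalent absolutely continuous parts, and their resolvents differ by at most a prescribed $\eps$.
\end{itemize}
Apart from the last estimate, these statements are exact and involve no limit of triangulations. To our knowledge, (2) and (3) are new in this generality even for functions. Theorem~\ref{converse} goes in the opposite direction. It realizes the Hilbert complexes of any locally finite weighted simplicial complex of dimension $p$ on an open subset of $\R^{2p+1}$ with a smooth metric and density. Thus, in the sense of (1) and (3), weighted manifolds and such weighted complexes give rise to the same Hilbert complexes.

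The notion of equivalence is introduced in Section~\ref{setting}. In Section~\ref{triang} we prove (1), which is a weighted version of a classical argument. We then construct triangulations which, outside a set of small volume, look like a fixed reflection symmetric triangulation of $\R^n$. The symmetry is what allows a weight to replace the Whitney inner product. Section~\ref{forward} contains the proof of the main result. Its key idea is to use a partition of unity only on the manifold and to fix it before the triangulation is chosen. The local errors can then be made summable, and what remains is a pairing at infinity which identifies the deficiency spaces. The converse is proved in Section~\ref{backward}.

We end with two applications in Section~\ref{examples}. The first answers a question raised in \cite{BK}: form uniqueness for the up- and down-Laplacian does not imply form uniqueness for the Hodge Laplacian. The second is a Dodziuk-Patodi theorem for the combinatorial weight.

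Throughout, scalars are complex and inner products are linear in the first argument. The domain $D(A)$ of an operator carries the graph norm $\|\cdot\|_A$. A bounded sesquilinear form is called compact or trace class if the operator representing it is. The letter $C$ denotes constants which may change from line to line.

\section{Setting}\label{setting}

\subsection{Basic Definitions}

All simplicial complexes $\Sigma$ in this paper are countable, locally finite and finite dimensional. We leave out the empty simplex, which in \cite{BK} is included if the total weight of the vertices is finite. Let $F=F(\Sigma)$ be the space of functions on $\Sigma$ and $F^c$ the subspace of finitely supported ones. We write $\tau\prec\sigma$ for faces of codimension one and $\theta(\tau,\sigma)=\pm1$ for the incidence numbers of a fixed orientation. For a weight $m:\Sigma\to(0,\infty)$, let $\ell^2=\ell^2(\Sigma,m)$ and
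$$\delta v(\sigma)=\sum_{\tau\prec\sigma}\theta(\tau,\sigma)v(\tau),\qquad \partial v(\tau)=\frac1{m(\tau)}\sum_{\sigma\succ\tau}m(\sigma)\theta(\tau,\sigma)v(\sigma).$$

A \emph{weighted manifold} is a smooth Riemannian manifold $(M,g)$ without boundary, together with a smooth density $\rho>0$. Manifolds with boundary are included by passing to the interior. We denote by $\vol$ the weighted measure, by $L^2$ the space of square integrable forms of all degrees and by $d^*$ the formal adjoint of $d$. The \emph{Gauss-Bonnet operators} are
$$G=d+d^*\qquad\mbox{and}\qquad G'=\delta+\partial,$$
and their squares are the formal Hodge Laplacians.

Let $L$ be one of the formal operators $d,G,G^2,\delta,G',G'^2$. We denote by $L_D$ the closure of its restriction to smooth compactly supported forms, respectively to $F^c$. By $L_N$ we denote its restriction to all square integrable $u$ for which $Lu$ is square integrable. A \emph{realization} of $L$ is a closed operator $L_D\subseteq A\subseteq L_N$.

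In these terms, the Hodge Laplacians of \cite[Definition~3.3]{BK} are the operators $A^*A$ for realizations $A$ of $G'$. Form uniqueness $Q^H_D=Q^H_N$ means $G'_D=G'_N$, while $Q^\pm_D=Q^\pm_N$ means $\delta_D=\delta_N$, see \cite[Section~4.2]{BK}.

An \emph{ideal boundary condition} is a realization $a$ of $d$ or $\delta$ which is the direct sum of its parts in the various degrees and maps $D(a)$ into itself. It defines a Hilbert complex with cohomology $\ker a/\ran a$ and reduced cohomology $\ker a/\overline{\ran a}$. The operator $a+a^*$ is a self-adjoint realization of the Gauss-Bonnet operator and its square is the Laplacian of the complex \cite{BL}. Examples are $d_D,d_N,\delta_D,\delta_N$.

\begin{definition}[Retraction]
A Hilbert complex $a$ on $H$ \emph{retracts} onto a Hilbert complex $a'$ on $H'$ if there are bounded operators $W:H'\to H$, $P:H\to H'$ and $K:H\to H$ of degrees $0,0,-1$ which respect the domains and satisfy, on these domains,
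\begin{equation}\label{retr}
aW=Wa',\qquad a'P=Pa,\qquad PW=1,\qquad 1-WP=aK+Ka.
\end{equation}
\end{definition}

In this case $W$ induces isomorphisms of cohomology and of reduced cohomology.

\subsection{Equivalence of Operators}

Let $A$ and $A'$ be self-adjoint operators on $H$ and $H'$, and let $J:H'\to H$ be an isometry. The following notion adds a trace class condition to norm resolvent closeness in varying Hilbert spaces, cf.\ \cite{Po}.

\begin{definition}[Equivalence]
The operators $A$ and $A'$ are \emph{$\eps$-equivalent} if
$$\|(A-i)^{-1}-J(A'-i)^{-1}J^*\|\le\eps$$
and $f(A)-Jf(A')J^*$ is trace class for all $f\in C_c^\infty(\R)$.
\end{definition}

We write $Y(z)=(A-z)^{-1}-J(A'-z)^{-1}J^*$. The resolvent identity gives
\begin{equation}\label{res}
Y(z)=\big(1+(z-z_0)J(A'-z)^{-1}J^*\big)\,Y(z_0)\,\big(1+(z-z_0)(A-z)^{-1}\big).
\end{equation}

\begin{lemma}\label{conseq}
Let $A$ and $A'$ be $\eps$-equivalent.
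\begin{itemize}
\item[(a)] They have the same essential spectrum.
\item[(b)] The strong limits of $e^{itA}Je^{-itA'}$ as $t\to\pm\infty$ exist on the absolutely continuous subspace of $A'$. They are unitary equivalences of the absolutely continuous parts.
\item[(c)] $A^2$ and $A'^2$ are $C\eps$-equivalent with an absolute constant $C$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) A point $\lambda$ lies outside the essential spectrum of $A$ iff $f(A)$ is compact for some $f\in C_c^\infty(\R)$ with $f(\lambda)\ne0$.

(b) Let $J_f=f(A)Jf(A')$. Modulo the trace class, compactly supported smooth functions of the operators can be moved through $J$. So $AJ_f-J_fA'$ and $J_f-Jf^2(A')$ are trace class. By Pearson's theorem \cite[Theorem~XI.7]{RS}, the first fact implies that the wave operators with $J_f$ in place of $J$ exist. By the second fact and density, those with $J$ exist. The same argument applies to $J^*$. The resulting operators are mutually adjoint, and they are isometric since $(1-JJ^*)f(A)$ is compact.

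(c) Use $(A^2+1)^{-1}=\operatorname{Im}(A-i)^{-1}$, apply \eqref{res} to the squares, and note that $f(x^2)$ is in $C_c^\infty(\R)$.
\end{proof}

\begin{lemma}[Criterion for equivalence]\label{crit}
Assume that the form
$$E(u,v)=\ip{Au}{Jv}-\ip{u}{JA'v}\qquad\mbox{on }D(A)\times D(A')$$
and the operator $1-JJ^*:D(A)\to H$ are compact with norm at most $\eps$. Assume further that one of the following holds:
\begin{itemize}
\item[(i)] $E(f(A)\,\cdot\,,\,\cdot\,)$ and $(1-JJ^*)f(A)$ are trace class for all $f\in C_c^\infty(\R)$.
\item[(ii)] $E$ is trace class.
\end{itemize}
Then $A$ and $A'$ are $2\eps$-equivalent.
\end{lemma}
\begin{proof}
For $x,y\in H$, $u=(A-i)^{-1}x$ and $v=(A'+i)^{-1}J^*y$, we have
$$\ip{Y(i)x}{y}=\ip{(1-JJ^*)u}{y}-E(u,v).$$
So $Y(i)$ is compact with norm at most $2\eps$. By \eqref{res} and the Helffer-Sj\"ostrand formula, $Y_f=f(A)-Jf(A')J^*$ is compact for $f\in C_c^\infty(\R)$.

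Under (i), $Y(i)f_1(A)$ is trace class for all $f_1\in C_c^\infty(\R)$. The same two formulas show that $Y_ff_1(A)$ is trace class, and by taking adjoints so is $f_1(A)Y_f$. Choose $f_1=1$ on $\supp f$. Expanding $(f(A)-Y_f)(f_1(A)-Y_{f_1})=f(A)-Y_f$ gives
$$Y_f(1+Y_{f_1})=f(A)Y_{f_1}+Y_ff_1(A).$$
The right hand side is trace class and $1+Y_{f_1}$ is Fredholm. Hence, $Y_f$ is trace class. Under (ii), $J^*Y(i)$ is trace class, and the argument applies with the roles of $f(A)$ and $Jf(A')J^*$ exchanged.
\end{proof}

\section{Triangulations and Cohomology}\label{triang}

In this section and the next, $M$ is a connected weighted manifold of dimension $n$. We introduce the triangulations and weights to be used, compare the cohomology and then prove existence.

\subsection{Regular Triangulations}

Let $\CC$ be the barycentric subdivision of the tiling of $\R^n$ by the cubes $[0,2]^n+2\Z^n$. Its vertex set is $\Z^n$. It is cut out by the \emph{walls} $x_j\in\Z$ and $x_j\pm x_l\in2\Z$, and it is invariant under the reflections in these. A quadratic form on constant $k$-forms $\omega$ which is invariant under signed permutations of the coordinates is a multiple of $|\omega|^2$. So we can define $c_k>0$ by
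\begin{equation}\label{ck}
c_k\sum_{\sigma\in\CC_k/2\Z^n}\Big|\int_\sigma\omega\Big|^2=2^n|\omega|^2.
\end{equation}

Triangulations of $M$ are always smooth. We write $x_\sigma$ for the barycenter of $\sigma$, $\st\sigma$ for its closed star and $g_0$ for the piecewise flat metric with unit edges.

\begin{definition}[Regular triangulation]
A triangulation $\Sigma$ of $M$ with a function $h:\Sigma\to(0,1]$ is \emph{$\kappa$-regular} if every vertex lies in at most $\kappa$ simplices and, for all $\sigma\in\Sigma$,
$$\kappa^{-1}h(\sigma)^2g_0\le g\le\kappa h(\sigma)^2g_0,\qquad \kappa^{-1}\le\rho/\rho(x_\sigma)\le\kappa\qquad\mbox{on }\st\sigma.$$
It is always equipped with the weight
$$m(\sigma)=c_k\,\rho(x_\sigma)\,h(\sigma)^{n-2k},\qquad k=\dim\sigma.$$
\end{definition}

The de Rham map is $R\ph(\sigma)=\int_\sigma\ph$. In terms of the barycentric coordinates $\lambda_0,\dots,\lambda_k$ of the vertices of $\sigma$, the Whitney map is
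$$W1_\sigma=k!\sum_{j=0}^k(-1)^j\lambda_j\,d\lambda_0\wedge\dots\wedge\widehat{d\lambda_j}\wedge\dots\wedge d\lambda_k.$$
One has $dW=W\delta$, $Rd=\delta R$ and $RW=1$, and $WR$ reproduces forms with constant coefficients on a simplex \cite{Wh}. Regularity gives, for $\Lambda\subseteq\Sigma$ and $C=C(n,\kappa)$,
\begin{equation}\label{WR}
\|Wv\|\le C\|v\|,\qquad \|1_\Lambda R\ph\|^2\le C\sup|\ph|^2\,\vol\Big(\bigcup_{\sigma\in\Lambda}\st\sigma\Big).
\end{equation}

\subsection{The de Rham Theorem}

\begin{theorem}[De Rham theorem]\label{deRham}
For every regular triangulation,
$$D(a')=\{v\in D(\delta_N)\mid Wv\in D(a)\}$$
defines an inclusion preserving bijection between the realizations $a$ of $d$ and $a'$ of $\delta$. Ideal boundary conditions correspond to each other, and for these $a$ retracts onto $a'$.
\end{theorem}

The proof needs a local cochain projection. Such maps are known for Euclidean domains \cite{FW,AG}. We construct one together with a homotopy by the method of Weil \cite{We}, cf.\ \cite[\S9]{BT}.

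\begin{proposition}\label{proj}
There are operators $P$ and $K$ such that $(W,P,K)$ is a retraction of $d_N$ onto $\delta_N$. The values of $Pu$ and $Ku$ on an $n$-simplex $S$ depend only on $u$ in a neighborhood $S^+$ of combinatorial radius $C$, and
$$\|P\|\le C,\qquad\|Ku\|_{L^2(S)}\le Ch(S)\|u\|_{L^2(S^+)},\qquad C=C(n,\kappa).$$
\end{proposition}
\begin{proof}
Near $\sigma$ and in degree $k$, the squared norms of $L^2$ and $\ell^2$ are comparable to $\rho(x_\sigma)h(\sigma)^{n-2k}$ times those given by $g_0$ and unit weights. So it suffices to obtain uniform local bounds for the latter. This is automatic if all local choices depend only on the combinatorial type of a star, as there are finitely many types.

\emph{Step 1: Stars.} Let $U_\sigma$ be the open star of $\sigma$. Its closure is a PL ball. The Poincar\'e lemma for convex bodies \cite{IL} gives a bounded operator $K_\sigma$ on $L^2(U_\sigma)$ with $dK_\sigma+K_\sigma d=1-e$ on the maximal domain of $d$. Here $e$ is a bounded projection onto the constant functions which vanishes in positive degrees.

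We may assume that $K_\sigma$ preserves the space $V$ of Whitney forms on $U_\sigma$. Indeed, $\st\sigma$ is a cone, so there is $K_V:V\to V$ with $dK_V+K_Vd=1-e$. Let $\pi$ be a degree preserving projection onto $V$ whose coefficients are integrals against test forms supported inside $n$-simplices. Then $\pi d$ is bounded, so $q=e+dK_V\pi+K_V\pi d$ is a bounded chain projection onto $V$. We replace $K_\sigma$ by $K_Vq+K_\sigma(1-q)$.

\emph{Step 2: Gluing.} Consider families $\alpha=(\alpha_\sigma)_{\sigma\in\Sigma}$ with $\alpha_\sigma$ in the maximal domain of $d$ on $U_\sigma$. They carry the \v Cech-de Rham differential $\mathfrak d=\delta+(-1)^{\dim\sigma}d$, and the families of constants form the subcomplex $F$. Let $\iota u$ be the family of restrictions of $u$ to the stars of the vertices, and let
$$\mathcal W\alpha=\sum_\sigma W1_\sigma\wedge\alpha_\sigma.$$
Then $\mathcal W\iota=1$ and $\mathcal W=W$ on $F$. Both $\iota$ and $\mathcal W$ are chain maps. For $\mathcal W$ this is the Leibniz rule. No boundary terms occur, because $W1_\sigma$ pulls back to zero on the boundary of $U_\sigma$ and piecewise smooth forms on $\st\sigma$ are dense in the maximal domain.

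Let $\mathcal K$ act as $(-1)^{\dim\sigma}K_\sigma$. The chain map
$$\Phi=1-\mathfrak d\mathcal K-\mathcal K\mathfrak d=e-\delta\mathcal K-\mathcal K\delta$$
lowers positive form degrees by one and maps form degree zero into $F$. Therefore, $P_0=\Phi^{n+1}\iota$ is a chain map into $F$, and $K_0=\mathcal W\mathcal K\sum_{j=0}^n\Phi^j\iota$ satisfies $1-WP_0=dK_0+K_0d$.

\emph{Step 3: Correction.} By Step 1, $K_0Wv$ is locally a sum of products of two Whitney forms, so it can be integrated over simplices. Thus, $K_1=RK_0W$ is a local, uniformly bounded operator with $1-P_0W=\delta K_1+K_1\delta$. Let now $\pi$ be a local left inverse of $W$ given by test forms as in Step 1. Then
$$P=P_0+\delta K_1\pi+K_1\pi d\qquad\mbox{and}\qquad K=K_0-WK_1\pi$$
satisfy \eqref{retr} and have the required bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deRham}]
Compactly supported elements of $D(d_N)$ lie in $D(d_D)$. So by locality, $W$ and $P$ map $D(\delta_D)$ and $D(d_D)$ into each other.

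We claim that $Ku\in D(d_D)$ for $u\in D(d_N)$. Let $\zeta=W1_\Lambda$ for a finite set $\Lambda$ of vertices. Then $|d\zeta|\le C/h$, so $\|d\zeta\wedge Ku\|$ is bounded by $C$ times the norm of $u$ near $\supp d\zeta$. This tends to zero as $\Lambda$ exhausts the vertices. Hence, $\zeta Ku\to Ku$ in the graph norm, which proves the claim.

It follows that $u-WPu=dKu+Kdu\in D(d_D)$. Thus, $W$ and $P$ induce mutually inverse bounded isomorphisms of the graded complexes $D(\delta_N)/D(\delta_D)$ and $D(d_N)/D(d_D)$. Realizations are the closed subspaces of these quotients, and ideal boundary conditions are the closed graded subcomplexes. By the claim, $K$ preserves each $D(a)$.
\end{proof}

\subsection{Accurate Discretizations}

Regularity determines the norms only up to constants. For spectral questions we need more.

\begin{definition}[Accuracy]
A \emph{discretization} of $M$ is a regular triangulation with a degree preserving isometry $J:\ell^2\to L^2$ such that the sets $O_\sigma=\st\sigma\cup\supp J1_\sigma$ are compact and form a locally finite family. It is \emph{$\eta$-accurate} on a compact set $Z$ if, for all smooth forms $\ph$ supported in $Z$,
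\begin{itemize}
\item[(A1)] every $O_\sigma$ which meets $Z$ has diameter at most $\eta$,
\item[(A2)] $\|WR\ph-\ph\|+\|JR\ph-\ph\|\le\eta\|\ph\|_{C^1}$,
\item[(A3)] $|\ip{v}{R\ph}-\ip{Wv}{\ph}|\le\eta\|v\|\|\ph\|_{C^1}$ for all $v\in\ell^2$ with $\delta v=0$.
\end{itemize}
\end{definition}

\begin{theorem}[Existence]\label{exist}
There is $\kappa=\kappa(M)$ with the following property. For every locally finite family of compact sets $Z_i\subseteq M$ and all $\eta_i>0$, there is a $\kappa$-regular discretization which is $\eta_i$-accurate on $Z_i$ for every $i$. If $M$ is compact, then $h$ can be chosen constant.
\end{theorem}

Property (A3) comes from the symmetry of the model.

\begin{lemma}\label{model}
Equip the triangulation $h\CC$ of Euclidean space with the weight $c_kh^{n-2k}$. For constant $k$-forms $\omega$ and $v\in F^c$ of degree $k$,
$$|\ip{v}{R\omega}-\ip{Wv}{\omega}|\le C(n)\,h^{n-k}|\omega|\sum_\sigma|\delta v(\sigma)|.$$
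\end{lemma}
\begin{proof}
We may assume that $h=1$ and that $\omega$ is real. Let $\tau$ be a $(k-1)$-simplex with a vertex $x_0$, and let $\xi$ be the sum of $x-x_0$ over the vertices $x$ of the link of $\tau$. The vector $\xi$ is fixed by the reflections in all walls containing $\tau$, so it is parallel to $\tau$. Since $\partial R\omega(\tau)$ is a multiple of $\omega$ evaluated on $\xi$ and the edge vectors of $\tau$, we get $\partial R\omega=0$.

Consider the periodic chain $z(\sigma)=\ip{1_\sigma}{R\omega}-\ip{W1_\sigma}{\omega}$. It annihilates $\delta F^c$, since $\partial R\omega=0$ and $d^*\omega=0$. So it defines a cycle on the torus $\R^n/2\Z^n$. The cocycles $R\omega'$ with constant $\omega'$ span the cohomology of the torus, and $z$ annihilates them by \eqref{ck} and $WR\omega'=\omega'$. Hence, $z$ is the boundary of a periodic chain, which can be chosen linearly in $\omega$. Pairing this chain with $\delta v$ gives the estimate.
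\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
We may assume that the $Z_i$ cover $M$. The construction depends on small numbers $t_i>0$. Constants $C$ depend only on $M$, and constants $C_i$ only on $M$ and $Z_i$.

\emph{Step 1: Charts and boxes.} Every conformal class contains a complete metric of bounded geometry \cite{MN}. Such a metric admits a smooth triangulation of bounded vertex degree for which it is bi-Lipschitz to $g_0$, see \cite{At,Bo}. We split each of its $n$-simplices into the $n+1$ sets on which one barycentric coordinate $\lambda_j$ is maximal. The quotients $\lambda_l/\lambda_j$ identify these sets with $[0,1]^n$, and we call them \emph{charts}. They are glued isometrically along faces. This yields a cubical metric $g_1$, with distance $\dist$, and a continuous function $\mu>0$ such that $C^{-1}\mu^2g_1\le g\le C\mu^2g_1$.

In every chart we take a dyadic grid and shrink its cubes slightly to pairwise disjoint closed cubes with dyadic corners in the interior of the chart. We call them \emph{boxes}. The grid is taken so fine that $\mu$ and $\rho$ vary by at most a factor two on the scale of its cubes. Moreover, if the chart meets $Z_i$, we require that the grid has mesh at most $t_i$ and that the boxes miss at most a fraction $t_i$ of the volume. These are finitely many conditions for each chart.

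\emph{Step 2: A graded triangulation.} For each box $B$ choose a small power $s_B$ of $1/2$ such that $B$ is a union of dyadic cubes of side $s_B$ and $10\sqrt n\,s_B\le\dist(B,B')$ for all other boxes $B'$. The function
$$s(x)=\inf_B\Big(s_B+\frac{\dist(x,B)}{10\sqrt n}\Big)$$
is positive, equals $s_B$ on $B$ and is at most the mesh of the grid. Tile $M$ by the maximal dyadic cubes $Q$ whose side $\ell$ is at most $\min_Qs$. Maximality and the Lipschitz bound give $\ell\le s<\frac{11}5\ell$ on $Q$. So the sides of touching cubes differ by at most a factor two.

Call a face of one of these cubes a cell if it is not a union of smaller such faces. In order of increasing dimension, we cone off the boundary of each cell from its center. In a cube of side $\ell$, all vertices of the resulting triangulation lie in $\frac\ell4\Z^n$, so only finitely many shapes occur. After rescaling $B$ by $2/s_B$, the triangulation equals $\CC$ in $B$ away from the boundary.

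\emph{Step 3: Inserting the model.} We work in a rescaled box $B$, and \emph{depth} means the distance to its boundary. Fix $N=N(n)$ so large that moving each vertex of $\CC$ by at most $\sqrt n/N$ gives a piecewise linear map whose derivative differs from the identity by at most $1/2$. Let $g_B$ be the value of $g$ at the center of $B$. Choose a linear map $L$ with singular values in $[N,CN]$ such that $L^*g_B$ is a multiple $h_B^2$ of the Euclidean metric. Then $L\CC$ with the metric $g_B$ is isometric to $h_B\CC$. Rounding its vertices to $\Z^n$ gives an isomorphic triangulation $\CC'$ of $\R^n$.

Let $b\le C$ exceed three times the diameters of the simplices of $\CC$, $\CC'$ and $L\CC$. Let $B_1$ be the union of the $n$-simplices of $\CC$ of depth at least $b$, and $B_2$ the union of those of $\CC'$ of depth at least $2b$. The closure of $B_1\setminus B_2$ is a union of polytopes $\sigma\cap\sigma'$ with $\sigma\in\CC$, $\sigma'\in\CC'$, which we subdivide barycentrically. We keep the triangulation of Step 2 outside $B_1$ and use $\CC'$ in $B_2$. There, each simplex with a subdivided face is coned off from its barycenter, again by increasing dimension.

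All new simplices have bounded diameter and rational vertices with bounded denominators. So again only finitely many shapes occur. Finally, we move the vertices of depth at least $4b$ back to their positions in $L\CC$. By the choice of $N$, this is a uniformly bi-Lipschitz change.

Doing this in all boxes gives $\Sigma$. Put $h(\sigma)=h_B$ for $\sigma\subseteq B$ and $h(\sigma)=\mu(x_\sigma)s(x_\sigma)$ for the remaining simplices. For small $t_i$, this is $\kappa$-regular with $\kappa$ independent of the $t_i$ and $s_B$. If $M$ is compact, we can take $\mu=1$, $s$ constant and all $h_B$ equal, and use this value of $h$ throughout.

Let $\Sigma_B$ consist of the simplices in $B$ of depth at least $6b$. Their stars belong to $L\CC$. We take $s_B$ so small that the \emph{layer} of points of depth at most $7b$ has volume at most $t_i\vol B$ whenever the chart of $B$ meets $Z_i$.

\emph{Step 4: The isometry.} Let $R_B=1_{\Sigma_B}R$, and let $B$ meet $Z_i$. On $B$, the metric and the density are constant up to a factor $1+C_it_i$. So \eqref{ck} and the bound on the layer give, for constant forms $\omega$,
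$$\big|\|R_B\omega\|^2-\|1_B\omega\|^2\big|\le C_it_i\|1_B\omega\|^2.$$
On the span of the $R_B\omega$, we define $J$ as the isometric factor in the polar decomposition of $R_B\omega\mapsto1_B\omega$. Then
\begin{equation}\label{JB}
\|JR_B\omega-1_B\omega\|\le C_it_i\|1_B\omega\|.
\end{equation}
The orthogonal complement of these spans has an orthonormal basis whose elements have pure degree and are supported in one $\Sigma_B$ or on one simplex $\sigma$ outside all $\Sigma_B$. We map them one by one to unit forms of the same degree, supported in $B$ or in $\st\sigma$, which are orthogonal to all forms used before. Each time this imposes finitely many conditions. We obtain a discretization, and (A1) holds with $C_it_i$ in place of $\eta$.

\emph{Step 5: Accuracy.} Let $\ph$ be supported in $Z_i$ with $\|\ph\|_{C^1}\le1$, and let $\omega_B$ be its value at the center of $B$. The simplices are affine in the charts, so $WR$ reproduces constant forms there and $\|WR\ph-\ph\|\le C_it_i$. In the charts meeting $Z_i$, the layers and the complement of the boxes have volume at most $C_it_i$. Hence, by \eqref{WR},
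\begin{equation}\label{const}
\Big\|R\ph-\sum_BR_B\omega_B\Big\|+\Big\|\ph-\sum_B1_B\omega_B\Big\|\le C_it_i^{1/2}.
\end{equation}
With \eqref{JB}, this gives (A2) with constant $C_it_i^{1/2}$.

Now let $\delta v=0$ and $v_B=1_{\Sigma_B}v$. Within $B$, both $\delta v_B$ and $Wv-Wv_B$ are supported in the layer. We apply Lemma~\ref{model} to $v_B$, with the metric and the density frozen at the center of $B$, and use the Cauchy-Schwarz inequality on the layer. This yields
$$|\ip{v}{R_B\omega_B}-\ip{Wv}{1_B\omega_B}|\le C_it_i^{1/2}\,\|1_{\{\sigma\subseteq B\}}v\|\,\|1_B\omega_B\|.$$
Summing over $B$ and using \eqref{const} gives (A3) with constant $C_it_i^{1/2}$. It remains to choose $t_i$ with $C_it_i^{1/2}\le\eta_i$.
\end{proof}

\section{From Manifolds to Simplicial Complexes}\label{forward}

We now come to the main result.

\begin{theorem}[Discretization theorem]\label{main}
For every connected weighted manifold $M$ and every $\eps>0$, there is a discretization with the following properties.
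\begin{itemize}
\item[(a)] For $r=1,2$, there is a bijection $A\mapsto A'$ from the realizations of $G^r$ to those of $G'^r$ which preserves inclusions and adjoints. If $A$ is self-adjoint, then $A$ and $A'$ are $\eps$-equivalent. The deficiency indices of $(G^r)_D$ and $(G'^r)_D$ agree, and for $r=2$ they agree in each degree.
\item[(b)] For every realization $A$ of $G$, the Hodge Laplacians $A^*A$ and $A'^*A'$ are $\eps$-equivalent.
\item[(c)] If $a$ and $a'$ are ideal boundary conditions which correspond under Theorem~\ref{deRham}, then $a+a^*$ and $a'+a'^*$ are $\eps$-equivalent, and so are their squares.
\end{itemize}
\end{theorem}

Together with Theorem~\ref{deRham} and Lemma~\ref{conseq}, this gives statements (1)--(3) of the introduction. Since $J$ preserves degrees, equivalence of graded Laplacians holds in each degree separately. In the notation of \cite{BK}, we obtain in particular the following.

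\begin{corollary}[Transfer principle]\label{transfer}
For this weighted triangulation:
\begin{itemize}
\item[(a)] $Q^\pm_D=Q^\pm_N$ iff $d_D=d_N$ on $M$.
\item[(b)] $Q^H_D=Q^H_N$ iff $d+d^*$ is essentially self-adjoint on $M$.
\item[(c)] $\Delta^H_c$ is essentially self-adjoint in degree $k$ iff the Hodge Laplacian on $k$-forms of $M$ is.
\item[(d)] $\Delta^H_D$, $\Delta^H_N$, $\Delta_\Sigma$ and $\Delta'_\Sigma$ are $\eps$-equivalent to $G_NG_D$, $G_DG_N$, $(d_N+d_N^*)^2$ and $(d_D+d_D^*)^2$, respectively.
\end{itemize}
\end{corollary}

\subsection{Local Estimates}

We denote Sobolev spaces by $H^r$ and write
$$E_r(u,v)=\ip{G^ru}{Jv}-\ip{u}{JG'^rv}.$$
If $u$ has compact support, this depends only on finitely many values of $v$ and makes sense for all $v\in F$.

\begin{proposition}\label{local}
Let $Z,Z'$ be compact with $Z$ in the interior of $Z'$, and let $\kappa,\eps>0$. There is $\eta>0$ such that every $\kappa$-regular discretization which is $\eta$-accurate on $Z'$ satisfies, for all $u$ supported in $Z$ and all $v\in\ell^2$ for which the right hand sides are finite,
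\begin{itemize}
\item[(a)] $\|JPu-u\|\le\eps\|u\|_{H^1}$,
\item[(b)] $\|(W-J)v\|_{L^2(Z)}\le\eps\|v\|_{G'}$,
\item[(c)] $|E_r(u,v)|\le\eps\|u\|_{H^r}\|v\|_{G'^r}$ for $r=1,2$.
\end{itemize}
\end{proposition}

The proof rests on a discrete compactness property, cf.\ \cite{Ki}, which we derive by a div-curl argument in the spirit of \cite{Mu}. The dependence of $W,R,P,J,G'$ on the index $j$ is suppressed.

\begin{lemma}\label{compact}
Consider $\kappa$-regular discretizations which are $\eta_j$-accurate on $Z'$ with $\eta_j\to0$. Let $v_j$ be cochains on them such that $\|v_j\|_{G'}$ is bounded and all $Wv_j$ are supported in a fixed compact subset of the interior of $Z'$. Then, along a subsequence, $Wv_j$ and $Jv_j$ converge in $L^2$ to the same form $w$, and
$$\ip{JG'v_j}{\ph}\to\ip{w}{G\ph}$$
for all smooth $\ph$ supported in $Z'$.
\end{lemma}
\begin{proof}
Since $v_j\in F^c$, we have $\|G'v_j\|^2=\|\delta v_j\|^2+\|\partial v_j\|^2$. So along a subsequence, $Wv_j\to w$ and $dWv_j\to dw$ weakly. Put $w_j=Wv_j-w$.

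Let $\Gamma$ be $d^*$ composed with a properly supported parametrix of $G^2$. The principal symbol of $d\Gamma+\Gamma d$ is the identity, so $\Gamma$ and $1-d\Gamma-\Gamma d$ have order $-1$. By Rellich's theorem, $\Gamma w_j$, $\Gamma dw_j$ and $(1-d\Gamma-\Gamma d)w_j$ tend to zero in $L^2$. Applying $P$ gives
$$v_j=Pw+\delta\xi_j+o(1),\qquad \xi_j=P\Gamma w_j\in F^c,\qquad\|\xi_j\|\to0.$$
In particular, $\delta\xi_j$ is bounded. Let $\ph$ be smooth and supported in $Z'$. We have $\ip{\delta\xi_j}{v_j}=\ip{\xi_j}{\partial v_j}\to0$, and (A3) gives
$$\ip{\delta\xi_j}{R\ph}=\ip{W\xi_j}{d^*\ph}+o(1)\to0.$$
By (A2), $P\ph-R\ph=P(\ph-WR\ph)\to0$. Therefore, $y_j=v_j-R\ph$ satisfies $\|y_j\|^2=\ip{P(w-\ph)}{y_j}+o(1)$, and so
$$\limsup_j\|v_j-R\ph\|\le C\|w-\ph\|.$$
Letting $\ph$ approximate $w$ and using (A2), we get $Wv_j\to w$ and $Jv_j\to w$. Finally, (A2) and (A3) yield
\begin{align*}
\ip{JG'v_j}{\ph}&=\ip{\delta v_j}{R\ph}+\ip{v_j}{Rd\ph}+o(1)\\
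&=\ip{Wv_j}{d^*\ph}+\ip{Jv_j}{d\ph}+o(1)\to\ip{w}{G\ph}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
It suffices to show that the best constants tend to zero along any sequence of discretizations with $\eta_j\to0$.

(a) As in the lemma, $JP\ph\to\ph$ for smooth $\ph$ supported in $Z'$. The operators $JP$ are uniformly bounded. So they converge to the identity uniformly on compact subsets of $L^2(Z)$, and Rellich's theorem applies.

For the other statements, let $\psi\in C_c^\infty(M)$ act on cochains by $(\psi v)(\sigma)=\psi(x_\sigma)v(\sigma)$. In the orthonormal basis given by the simplices, $G'$ has boundedly many entries in each row and column, all of size $O(1/h)$. Across such an entry $\psi$ changes by $O(h)$. Hence, $[G',\psi]$ and $[\psi,[G',\psi]]G'$ are bounded in terms of $\psi$ and $\kappa$. Fix real $\psi,\chi$ supported in the interior of $Z'$ with $\psi=1$ near $Z$ and $\chi=1$ near $\supp\psi$.

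We prove (b), and (c) for $r=1$. Let $\|v_j\|_{G'}\le1$ and $\|u_j\|_{H^1}\le1$ with $\supp u_j\subseteq Z$. By (A1), replacing $v_j$ by $\psi v_j$ does not change the left hand sides for large $j$. After this replacement Lemma~\ref{compact} applies, which gives (b). Along a further subsequence, $u_j\to u$ in $L^2$ and $Gu_j\to Gu$ weakly. As $JG'v_j$ is bounded, the last assertion of the lemma extends to $\ph=u$ by approximation in $H^1$. Thus, both terms of $E_1(u_j,v_j)$ converge to $\ip{Gu}{w}$.

For $r=2$, we use $[G',\chi^2]=2[G',\chi]\chi+[\chi,[G',\chi]]$ to get
$$\|\chi G'v\|^2=\ip{v}{\chi^2G'^2v}+\ip{v}{[G',\chi^2]G'v}\le C\|v\|\big(\|G'^2v\|+\|\chi G'v\|+\|v\|\big).$$
So $\|\chi G'v\|\le C\|v\|_{G'^2}$. For small $\eta$, it follows that $\|\psi v\|_{G'}+\|\psi G'v\|_{G'}\le C\|v\|_{G'^2}$ and
$$E_2(u,v)=E_1(Gu,\psi v)+E_1(u,\psi G'v).$$
This reduces the claim to the case $r=1$.
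\end{proof}

\subsection{The Correspondence of Boundary Conditions}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\eps$ is small and prove $C\eps$-equivalence with an absolute constant $C$. Let $r\in\{1,2\}$, $T=G^r$, $T'=G'^r$ and $E=E_r$.

\emph{Step 1: Choice of the discretization.} Choose $\zeta_i\in C_c^\infty(M)$ with $0=\zeta_0\le\zeta_1\le\dots\le1$ such that $\zeta_{i+1}=1$ near $\supp\zeta_i$ and the supports exhaust $M$. Let $\chi_i=\zeta_i-\zeta_{i-1}$ and $Z_i=\supp\chi_i$. Then $\supp d\zeta_i\subseteq Z_i$, and the $Z_i$ have a locally finite family of compact neighborhoods $Z_i'$.

Let $\mathcal S$ be the Hilbert space of forms with $u,Tu,\dots,T^{n+2}u\in L^2$. By interior elliptic regularity, $u\mapsto\chi_iu$ is bounded from $D(T_N)$ to $H^r$. From $\mathcal S$ to $H^r$ it is trace class, since it gains more than $n$ derivatives on a compact set. Let $C_i\ge1$ bound this norm and this trace norm for $r=1,2$, as well as the norms of $[d,\zeta_i]$ and $[d^*,\zeta_i]$ from $D(G_N)$ to $H^1$. These constants do not involve any triangulation. So by Theorem~\ref{exist}, there is a discretization for which Proposition~\ref{local} holds on every $Z_i$ with
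$$\eps_i=2^{-i}\eps/C_i.$$

We call an operator on $D(T_N)$, or a form on $D(T_N)\times D(T'_N)$, \emph{negligible} if it is compact, has norm at most $C\eps$, and becomes trace class when $D(T_N)$ is replaced by $\mathcal S$. Then
$$(1-JJ^*)u=\sum_i(1-JJ^*)\chi_iu\qquad\mbox{and}\qquad E^0(u,v)=\sum_iE(\chi_iu,v)$$
are negligible. Indeed, by Proposition~\ref{local}~(a) and (c), the $i$-th terms factor through $u\mapsto\chi_iu\in H^r$ with a second factor of norm at most $\eps_i$. They are compact by Rellich's theorem in the first case and have finite rank in the second.

If $u$ has compact support or $v\in F^c$, then the sum defining $E^0$ is finite and equals $E(u,v)$. By continuity,
\begin{equation}\label{EE}
E(u,v)=E^0(u,v)\qquad\mbox{if }u\in D(T_D)\mbox{ or }v\in D(T'_D).
\end{equation}

\emph{Step 2: The deficiency spaces.} From now on, $i$ is the imaginary unit unless it is an index. Let $\NN_\pm=\ker(T_N\mp i)$ and $\NN'_\pm=\ker(T'_N\mp i)$. Note that $\NN_\pm$ embeds continuously in $\mathcal S$. Let $\Pi$ and $\Pi'$ be the orthogonal projections of $L^2$ onto $\NN_+$ and $J\NN'_+$. Then
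$$\ker\Pi=\ran(T_D+i),\qquad\ker\Pi'=(\ran J)^\perp\oplus J\ran(T'_D+i).$$
By \eqref{EE}, we have
\begin{align*}
\ip{u}{J(T'+i)v}&=-E^0(u,v),&&u\in\NN_+,\ v\in D(T'_D),\\
\ip{(T+i)u}{Jv}&=E^0(u,v),&&u\in D(T_D),\ v\in\NN'_+.
\end{align*}
The first identity and the negligibility of $1-JJ^*$ show that $(1-\Pi')\Pi$ is trace class with operator norm at most $C\eps$. The second one shows $\|(1-\Pi)\Pi'\|\le C\eps$.

Hence, for small $\eps$, the map $X=J^*\Pi':\NN_+\to\NN'_+$ is invertible, and $X^*X=1-\Pi(1-\Pi')$ on $\NN_+$. The unitary map $U_+=X|X|^{-1}$ satisfies
$$JU_+-1=(\Pi'-1)|X|^{-1}+(|X|^{-1}-1)\qquad\mbox{on }\NN_+.$$
So $JU_+-1$ is trace class with operator norm at most $C\eps$. We obtain $U_-:\NN_-\to\NN'_-$ in the same way. For $r=2$, all these maps preserve degrees. This proves the statement on deficiency indices.

\emph{Step 3: Proof of \textup{(a)} and \textup{(b)}.} By von Neumann's theory, $D(T_N)$ is the orthogonal sum of $D(T_D)$, $\NN_+$ and $\NN_-$. We write $u_\pm$ for the components of $u$ in $\NN_\pm$. Realizations correspond to closed subspaces of $\NN_+\oplus\NN_-$, and adjoints correspond to orthogonal complements with respect to
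$$\ip{Tu}{w}-\ip{u}{Tw}=2i\big(\ip{u_+}{w_+}-\ip{u_-}{w_-}\big).$$
The same holds for $T'$, where we denote this boundary form by $b'$. With $Uu=U_+u_++U_-u_-$, the formula
$$D(A')=D(T'_D)+UD(A)$$
therefore defines a bijection which preserves inclusions and adjoints.

By \eqref{EE}, the form $E-E^0$ depends only on $\hat u=u_++u_-$ and $\hat v=v_++v_-$. Thus,
$$E(u,v)=E^0(u,v)-E^0(\hat u,\hat v)+2i\big(\ip{u_+}{Jv_+}-\ip{u_-}{Jv_-}\big).$$
By Step 2, replacing $u_\pm$ by $JU_\pm u_\pm$ in the last term causes a negligible error. We conclude that
$$E(u,v)-b'(Uu,v)\quad\mbox{is negligible.}$$
The term $b'(Uu,v)$ vanishes on $D(A)\times D(A'^*)$. If $A$ is self-adjoint, then $f(A)$ maps $L^2$ boundedly into $\mathcal S$ for $f\in C_c^\infty(\R)$. So Lemma~\ref{crit}~(i) gives (a). For any realization $A$ of $G$, the same argument applies to the self-adjoint operators
$$\begin{pmatrix}0&A^*\\A&0\end{pmatrix}\qquad\mbox{and}\qquad\begin{pmatrix}0&A'^*\\A'&0\end{pmatrix}$$
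with the isometry $J\oplus J$. Taking squares, Lemma~\ref{conseq}~(c) gives (b).

\emph{Step 4: Proof of \textup{(c)}.} Let $r=1$, $u\in D(a+a^*)$ and $v\in D(a'+a'^*)$. By Lemmas~\ref{crit} and~\ref{conseq}, it suffices to show $E(u,v)=E^0(u,v)$. Since $E^0(u,v)=\lim_jE(\zeta_ju,v)$, we have
$$E^0(u,v)-E(u,v)=\lim_j\big(\ip{[d,\zeta_j]u}{Jv}+\ip{[d^*,\zeta_j]u}{Jv}\big).$$
By Proposition~\ref{local}~(a), (b) and $C_j\eps_j\to0$, we may replace the two terms by
\begin{align*}
\ip{P[d,\zeta_j]u}{v}&=\ip{P\zeta_ju}{\partial v}-\ip{P\zeta_jdu}{v}\to\ip{Pu}{a'^*v}-\ip{a'Pu}{v},\\
\ip{[d^*,\zeta_j]u}{Wv}&=\ip{\zeta_ju}{dWv}-\ip{\zeta_jd^*u}{Wv}\to\ip{u}{aWv}-\ip{a^*u}{Wv}.
\end{align*}
Here $Pu\in D(a')$ and $Wv\in D(a)$ by Theorem~\ref{deRham}, so both limits vanish.
\end{proof}

\section{From Simplicial Complexes to Manifolds}\label{backward}

In this section, the weights and the vertex degrees are arbitrary.

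\begin{theorem}[Realization theorem]\label{converse}
Let $(\Sigma,m)$ be a locally finite weighted simplicial complex of dimension $p$ and let $\eps>0$. There are an open set $M\subseteq\R^{2p+1}$ with a smooth metric and density, and a degree preserving isometry $J:\ell^2\to L^2$, with the following property. For every ideal boundary condition $a'$ of $\delta$ there is an ideal boundary condition $a$ of $d$ such that $a$ retracts onto $a'$ and the operators $a+a^*$ and $a'+a'^*$ are $\eps$-equivalent. If $a'=\delta_N$, then $a=d_N$.
\end{theorem}

Finite graphs and complexes are known to arise as low energy limits of degenerating geometries, see \cite{CdV,HS}. For infinite complexes the degeneration has to become arbitrarily strong at infinity. We achieve this by passing to a cubical lattice, where we can degenerate one coordinate at a time.

Call a retraction an \emph{$\eps$-retraction} if $\|K\|\le\eps$ and $W-P^*$ has trace norm at most $\eps$. The identity
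\begin{equation}\label{Wbd}
\|Wv\|^2=\|v\|^2+\ip{(W-P^*)v}{Wv}
\end{equation}
then gives $\|W\|\le1+\eps$. If $W$ is at first defined only on a dense subspace, it also proves boundedness. Retractions compose via $(W_2W_1,P_1P_2,K_2+W_2K_1P_2)$, and for $\eps\le1$ two $\eps$-retractions compose to a $C\eps$-retraction. The definitions of Section~\ref{setting} apply verbatim to cubical complexes.

\subsection{Passing to the Cubical Lattice}

\begin{lemma}\label{embed}
There are a subcomplex $X$ of the cubical lattice of $\R^{2p+1}$ and an order preserving map $\gamma$ from its cells to $\Sigma$ such that $X_\sigma=\{c\mid\gamma(c)\subseteq\sigma\}$ is finite and contractible for all $\sigma\in\Sigma$.
\end{lemma}
\begin{proof}
For $p=0$ take distinct integers. Suppose $X\subseteq\R^{2p-1}$ is given for the $(p-1)$-skeleton. Assign distinct positive integers $t_\sigma$ to the $p$-simplices. For a simplex $\tau$ of lower dimension, let $t_\tau$ be the largest $t_\sigma$ with $\sigma\supset\tau$, or $0$ if there is none. For a $p$-simplex $\sigma$, let $Q_\sigma$ be a lattice box containing $X_{\partial\sigma}=\{c\mid\gamma(c)\subsetneq\sigma\}$. The new complex is
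$$\bigcup_{c\in X}c\times[0,t_{\gamma(c)}]\times\{0\}\ \cup\bigcup_{\dim\sigma=p}\big(X_{\partial\sigma}\times\{t_\sigma\}\times[0,1]\ \cup\ Q_\sigma\times\{t_\sigma\}\times\{1\}\big).$$
A cell of the first part which projects onto $c$ is mapped to $\gamma(c)$, and the remaining cells to their $\sigma$. For $\dim\tau<p$, the new $X_\tau$ deformation retracts onto the old one. For $\dim\sigma=p$, we move the second to last coordinate to $t_\sigma$ and then the last one to $1$. This retracts $X_\sigma$ onto a box.
\end{proof}

The next step is Gaussian elimination as in discrete Morse theory \cite{F}.

\begin{proposition}\label{cubical}
There are a weight on $X$ and an $\eps$-retraction of $\delta_N$ on $X$ onto $\delta_N$ on $\Sigma$. The matrices of $W,P,K$ have finitely many entries in each row and column, and $K$ is compact.
\end{proposition}
\begin{proof}
Since the $X_\sigma$ are acyclic, there is an augmentation preserving chain map $\iota$ from $\Sigma$ to $X$ with $\iota(\sigma)$ supported in $X_\sigma$. By induction and the Mayer-Vietoris sequence, it induces isomorphisms in homology over all finite subcomplexes of $\Sigma$. So the homology of $(X_\sigma,X_{\partial\sigma})$ is one-dimensional and spanned by $\iota(\sigma)$. The cochain complex of this pair is the diagonal block $\delta_\sigma$ of $\delta$ on $\gamma^{-1}(\sigma)$.

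We split $\gamma^{-1}(\sigma)$ into sets $X^-_\sigma$, $X^+_\sigma$ and one cell $c_\sigma$ of dimension $\dim\sigma$, such that the submatrix of $\delta_\sigma$ with columns $X^-_\sigma$ and rows $X^+_\sigma$ is invertible. To this end, choose in each degree cells for $X_\sigma^+$ which are coordinates on $\ran\delta_\sigma$. The other cells span a complement of $\ran\delta_\sigma$, so among them we can choose $X^-_\sigma$ whose images form a basis of $\ran\delta_\sigma$. The number of cells left over in each degree is the Betti number.

Let $X^\pm=\bigcup_\sigma X^\pm_\sigma$ and $X^0=\{c_\sigma\mid\sigma\in\Sigma\}$, with characteristic functions $1_\pm$ and $1_0$. The map $1_+\delta:F(X^-)\to F(X^+)$ is block triangular with respect to inclusion in $\Sigma$ and has invertible diagonal blocks. So it has a block triangular inverse, which we extend by zero to an operator $K$ on $F(X)$. Put
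$$W=(1-K\delta)1_0,\qquad P=1_0(1-\delta K).$$
From $K^2=0$, $K1_0=1_0K=0$, $(1-K\delta)1_-=0$ and $1_+(1-\delta K)=0$, we get $PW=1$ on $F(X^0)$ and $1-WP=\delta K+K\delta$. Thus, $W$ and $P$ are chain maps for the differential $P\delta W$ on $F(X^0)$.

The chain map $\iota^tW:F(X^0)\to F(\Sigma)$ is triangular and preserves degrees, so it is diagonal. Its entries are nonzero, since $W1_{c_\sigma}$ restricts to a generator of the cohomology of $(X_\sigma,X_{\partial\sigma})$. We use it to identify $F(X^0)$ with $F(\Sigma)$. Then there are real $q_\sigma\ne0$ such that $W1_\sigma-q_\sigma1_{c_\sigma}$ is finitely supported in $X^-$, and $Pv(\sigma)-q_\sigma^{-1}v(c_\sigma)$ depends on finitely many values of $v$ on $X^+$.

Give $c_\sigma$ the weight $m(\sigma)/q_\sigma^2$, so that $(W-P^*)1_\sigma$ vanishes at $c_\sigma$. In the orthonormal bases given by cells and simplices, every entry of $W-P^*$ and of $K$ is now a fixed number times $m(c)^{1/2}$, $m(c')^{-1/2}$ or their product, where $c\in X^-$ and $c'\in X^+$. Each cell occurs in finitely many entries. Choosing the weight small enough on $X^-$ and large enough on $X^+$, the absolute values of all entries sum to at most $\eps$.
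\end{proof}

\subsection{Thickening a Cubical Complex}

Let $n=2p+1$. We rescale the lattice to edge length two and identify each cell with its center $c\in\Z^n$. We call $c+[-\frac12,\frac12]^n$ the \emph{block} of $c$, and let $M$ be the interior of the union of the blocks of all $c\in X$. Since $X$ contains the faces of its cells, $M$ is locally a monotone union of orthants. Hence, it has Lipschitz boundary. An operator on $L^2(M)$ is called \emph{decaying} if it is a norm limit of operators $1_UL1_U$ with $L$ a bounded operator and $U$ a bounded set.

\begin{proposition}\label{thick}
For every weight on $X$, there are a smooth metric and density on $\R^n$ and a $C(n)\eps$-retraction of $d_N$ on $M$ onto $\delta_N$ on $X$. The operators $W,P,K$ have finite Euclidean propagation, and $K$ is decaying.
\end{proposition}
\begin{proof}
We start on the line. Let $\ph\ge0$ be smooth with integral one and support in $(-\frac14,\frac14)$. Put $\psi(t)=\int_{-\infty}^t(\ph(s+1)-\ph(s-1))\,ds$, and let $\ph_k,\psi_k$ be the translates centered at $k\in\Z$. Let $\alpha=\sum_{k\ \mathrm{even}}\ph_k$ and $\beta=\sum_{k\ \mathrm{odd}}\ph_k$. Define
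\begin{align*}
W1_k&=\psi_k,&P(f+f_1dt)(k)&=\textstyle\int\ph_kf&&\mbox{for even }k,\\
W1_k&=\ph_k\,dt,&P(f+f_1dt)(k)&=\textstyle\int\psi_kf_1&&\mbox{for odd }k.
\end{align*}
Let $K$ vanish on functions and $K(df)=f-WPf$. Then \eqref{retr} holds. The operator $K$ has a bounded kernel $K(t,s)$ supported in $|t-s|\le3$, and
\begin{equation}\label{kernel}
\alpha(t)K(t,s)\beta(s)=0,
\end{equation}
because $K(df)(t)=f(t)-\int\ph_kf$ on the block of an even $k$. For all three operators, the output on the block of a cell depends only on the input on the blocks of that cell and its faces.

Let $W_j,P_j,K_j$ be these operators acting in the $j$-th variable, with the usual sign for $K_j$. The earlier variables are taken continuous and the later ones discrete. We now put
$$W=W_n\cdots W_1,\quad P=P_1\cdots P_n,\quad K=\sum_{j=1}^nW_n\cdots W_{j+1}K_jP_{j+1}\cdots P_n.$$
These satisfy \eqref{retr} for smooth forms on $\R^n$, and they descend to $M$ and $X$ by the property just noted. On a Lipschitz domain, restrictions of smooth forms are locally dense in the graph norm of $d$. So \eqref{retr} holds on the maximal domains, and it remains to choose the norms.

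Call a smooth positive function on $\R^n$ \emph{flat} if, for each $l$, its derivative in $x_l$ vanishes where $\dist(x_l,\Z)\le\frac14$. A product partition of unity extends every positive function on $\Z^n$ to a flat one. Let $w$ be a flat extension of the weight on $X$. For flat functions $\eta_1,\dots,\eta_n\le1$, we take the metric and the measure
$$g=\sum_{l}(\alpha(x_l)+\eta_l)(\beta(x_l)+\eta_l)\,dx_l^2,\qquad w\prod_l(\alpha(x_l)+\eta_l)\,dx.$$
At the stage where the first $j$ variables are continuous, we give the coefficient of $dx_I$, $I\subseteq\{1,\dots,j\}$, the weight
$$w_j=w\prod_{l\le j,\ l\notin I}(\alpha(x_l)+\eta_l)\prod_{l\in I}(\beta(x_l)+\eta_l)^{-1}.$$
This yields $\ell^2(X)$ for $j=0$ and $L^2(M)$ for $j=n$.

Suppose $\eta_1,\dots,\eta_{j-1}$ are chosen. Fix $I\subseteq\{1,\dots,j-1\}$ and all variables except $t=x_j$, and write $\mu(t)=w_{j-1}$ and $\eta=\eta_j$. Then the point $k$ has weight $\mu(k)$, functions have weight $\mu(\alpha+\eta)$, and $1$-forms have weight $\mu/(\beta+\eta)$. As $\mu=\mu(k)$ on $\supp\ph_k$, we find
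$$(W_j-P_j^*)1_k=\psi_k-\frac{\ph_k}{\alpha+\eta}\qquad\mbox{or}\qquad(W_j-P_j^*)1_k=-\frac{\mu(k)}{\mu}\,\psi_k\,\eta\,dt$$
for even and odd $k$, respectively. In both cases, the squared norm is at most $C\mu(k)\sup\eta$. Here the supremum is taken near $k$, and $C$ depends only on the local oscillation of $\log w_{j-1}$. By \eqref{kernel}, the squared Hilbert-Schmidt norm of $K_j$ on one block of the line is
$$\iint|K(t,s)|^2\,\frac{\mu(t)}{\mu(s)}\,(\alpha+\eta)(t)\,(\beta+\eta)(s)\,dt\,ds\le C\sup\eta.$$
Hence, we can choose $\eta_j$ such that $W_j-P_j^*$ and $K_j$ have norm at most $\eps2^{-|c|}$ on the block of each $c$. By \eqref{Wbd}, $W_j$ and $P_j$ are bounded by $1+C\eps$. Telescoping and finite propagation show that $W-P^*$ and $K$ have norm at most $C\eps2^{-|c|}$ on the block of $c$. Summing over $c$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
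Let $\eps$ be small. Propositions~\ref{cubical} and~\ref{thick} give a $C\eps$-retraction of $d_N$ on $M$ onto $\delta_N$ on $\Sigma$. Replacing $K$ by $(1-WP)K$, we have $PK=0$. This $K$ is decaying, since $WP$ and its adjoint preserve boundedness of supports. Define
$$D(a)=\{u\in D(d_N)\mid Pu\in D(a')\}.$$
This space contains all elements of $D(d_N)$ with bounded support. It defines an ideal boundary condition, and $(W,P,K)$ retracts $a$ onto $a'$.

Let $A=a+a^*$, $A'=a'+a'^*$ and $J=W(W^*W)^{-1/2}$. Since $W^*W-1=(W^*-P)W$, both $J-W$ and $J-P^*$ have trace norm at most $C\eps$. As $W$ and $P$ are chain maps, the form of Lemma~\ref{crit} is
$$E(u,v)=\ip{au}{(J-P^*)v}+\ip{a^*u}{(J-W)v}-\ip{u}{(J-W)a'v}-\ip{u}{(J-P^*)a'^*v}.$$
So it has trace norm at most $C\eps$. Moreover, for $u\in D(A)$,
$$\|(1-JJ^*)u\|^2=\ip{Ku}{a^*u}+\ip{au}{K^*u}+\ip{(WP-JJ^*)u}{u}\le C\eps\|u\|_A^2.$$
For $\chi\in C_c^\infty(\R^n)$, we have $\chi D(d_N)\subseteq D(a)$, and so $\chi$ maps $D(A)$ boundedly into $D(d_N)\cap D(d_N^*)$. On a bounded Lipschitz domain, this intersection embeds compactly in $L^2$ \cite{Pi}. Hence, weakly null sequences in $D(A)$ tend to zero in $L^2$ on bounded sets. As $K$ is decaying and $WP-JJ^*$ is compact, the last display shows that $1-JJ^*$ is compact on $D(A)$. By Lemma~\ref{crit}~(ii), $A$ and $A'$ are $C\eps^{1/2}$-equivalent with $C=C(p)$.
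\end{proof}

\begin{remark}
Theorem~\ref{converse} is weaker than a full inverse of Theorem~\ref{main}. It concerns ideal boundary conditions only, and the Euclidean boundary of $M$ admits further ones which do not come from $\Sigma$. It also makes no statement about the non-locally finite or infinite dimensional complexes allowed in \cite{BK}.
\end{remark}

\section{Applications}\label{examples}

\subsection{Form Uniqueness}

By \cite[Corollary~4.6]{BK}, $Q^H_D=Q^H_N$ implies $Q^\pm_D=Q^\pm_N$. The remark after \cite[Proposition~4.4]{BK} raises the question of the reverse implication and suggests that it fails. The corresponding phenomenon is known for conical singularities \cite{Ch,BL}, and it can now be transferred.

\begin{theorem}
There is a weighted triangulation of $S^1\times\R$ with bounded vertex degree such that $Q^+_D=Q^+_N$ and $Q^-_D=Q^-_N$, but $Q^H_D\ne Q^H_N$.
\end{theorem}
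\begin{proof}
Let $M=(0,\infty)\times\R/2\pi\Z$ with $g=dr^2+4r^2d\vartheta^2$ and $\rho=1$. On functions, we have $d_D=d_N$, since bounded functions are dense in $D(d_N)$, the tip has capacity zero and the other end is complete. Taking adjoints and conjugating by the Hodge star gives the same on $1$-forms.

The coordinate $z=r^{1/2}e^{i\vartheta}$ is conformal. Let $\nu$ be the area form. The Cauchy-Riemann equations for $1/z$ show that
$$u=r^{-1/2}(\cos\vartheta+\sin\vartheta\,\nu)$$
satisfies $Gu=0$. Let $\chi(r)$ be smooth, equal to one near $0$ and zero for large $r$. Then $\chi u\in D(G_N)$. However, $|du|^2=\frac14r^{-3}$ is not integrable at the tip. As $D(G_D)\subseteq D(d_N)$, we get $G_D\ne G_N$.

Now apply Corollary~\ref{transfer}. Since $M$ has infinite volume, the vertices have infinite total weight, so our convention on the empty simplex agrees with \cite{BK}.
\end{proof}

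\subsection{Combinatorial Weight}

On a closed manifold the weights can be removed altogether, so that the spectrum is encoded in the combinatorics alone. We write $\lambda_l$ for the $l$-th positive eigenvalue, counted with multiplicity. By $\Delta^+_k(\Sigma)$ we denote the operator $\partial\delta$ in degree $k$ for the weight $m\equiv1$.

\begin{theorem}[Combinatorial weight]
Every closed connected Riemannian $n$-manifold $M$ has triangulations $\Sigma^{(j)}$ with $N_j$ vertices and uniformly bounded vertex degree such that, for all $0\le k<n$ and $l\ge1$,
$$\lim_{j\to\infty}\frac{c_{k+1}}{c_k}\Big(\frac{N_j}{\vol M}\Big)^{2/n}\lambda_l\big(\Delta^+_k(\Sigma^{(j)})\big)=\lambda_l\big(d^*d\mbox{ on $k$-forms}\big).$$
\end{theorem}
\begin{proof}
Apply Theorem~\ref{main} with $\eps\to0$, using discretizations from Theorem~\ref{exist} with constant $h=h_j$ and $\eta_j\to0$. Since $c_0=1$, (A2) gives $N_jh_j^n=\|R1\|^2\to\vol M$. The weight is constant in each degree, so the weighted up-Laplacian is $(c_{k+1}/c_k)h_j^{-2}\Delta^+_k(\Sigma^{(j)})$.

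By the resolvent estimate, the eigenvalues of the weighted Hodge Laplacians converge to those of $M$ in each degree. The kernels have equal dimensions by Theorem~\ref{deRham}. On both sides, the positive spectrum in degree $k$ is the union, with multiplicities, of the positive spectra of the up-Laplacians in degrees $k$ and $k-1$. The claim follows by induction on $k$.
\end{proof}

\begin{thebibliography}{KLW}

\bibitem[AG]{AG} D.~N. Arnold and J.~Guzm\'an, \emph{Local $L^2$-bounded commuting projections in FEEC}, ESAIM Math. Model. Numer. Anal. 55 (2021).

\bibitem[At]{At} O.~Attie, \emph{Quasi-isometry classification of some manifolds of bounded geometry}, Math. Z. 216 (1994).

\bibitem[Au]{Au} E.~Aubry, \emph{Approximation of the spectrum of a manifold by discretization}, arXiv:1301.3663.

\bibitem[BK1]{BK} P.~Bartmann and M.~Keller, \emph{On Hodge Laplacians on general simplicial complexes}, arXiv:2508.07761.

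\bibitem[BK2]{BK2} P.~Bartmann and M.~Keller, \emph{The heat equation and independence of the spectrum of the Hodge Laplacian on $\ell^p$}, arXiv:2602.18597.

\bibitem[BK3]{BK3} P.~Bartmann and M.~Keller, \emph{The complex property of the boundary operator on simplicial complexes}, arXiv:2605.21069.

\bibitem[BT]{BT} R.~Bott and L.~W. Tu, \emph{Differential forms in algebraic topology}, Springer, 1982.

\bibitem[Bo]{Bo} B.~H. Bowditch, \emph{Bilipschitz triangulations of riemannian manifolds}, preprint, University of Warwick.

\bibitem[BL]{BL} J.~Br\"uning and M.~Lesch, \emph{Hilbert complexes}, J. Funct. Anal. 108 (1992).

\bibitem[BIK]{BIK} D.~Burago, S.~Ivanov and Y.~Kurylev, \emph{A graph discretization of the Laplace-Beltrami operator}, J. Spectr. Theory 4 (2014).

\bibitem[Ch]{Ch} J.~Cheeger, \emph{On the Hodge theory of Riemannian pseudomanifolds}, Proc. Sympos. Pure Math. 36 (1980).

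\bibitem[CdV]{CdV} Y.~Colin de Verdi\`ere, \emph{Construction de laplaciens dont une partie finie du spectre est donn\'ee}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987).

\bibitem[D1]{D1} J.~Dodziuk, \emph{Finite-difference approach to the Hodge theory of harmonic forms}, Amer. J. Math. 98 (1976).

\bibitem[D2]{D2} J.~Dodziuk, \emph{Sobolev spaces of differential forms and de Rham-Hodge isomorphism}, J. Differential Geom. 16 (1981).

\bibitem[DP]{DP} J.~Dodziuk and V.~K. Patodi, \emph{Riemannian structures and triangulations of manifolds}, J. Indian Math. Soc. 40 (1976).

\bibitem[E]{E} B.~Eckmann, \emph{Harmonische Funktionen und Randwertaufgaben in einem Komplex}, Comment. Math. Helv. 17 (1945).

\bibitem[EJ]{EJ} M.~Ennaceur and A.~Jadlaoui, \emph{Geometric criteria for essential self-adjointness of discrete Hodge Laplacians on weighted simplicial complexes}, arXiv:2510.18661.

\bibitem[FW]{FW} R.~S. Falk and R.~Winther, \emph{Local bounded cochain projections}, Math. Comp. 83 (2014).

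\bibitem[F]{F} R.~Forman, \emph{Morse theory for cell complexes}, Adv. Math. 134 (1998).

\bibitem[GKS]{GKS} V.~M. Gol'dshtein, V.~I. Kuz'minov and I.~A. Shvedov, \emph{De Rham isomorphism of the $L_p$-cohomology of noncompact Riemannian manifolds}, Siberian Math. J. 29 (1988).

\bibitem[GP]{GP} J.~Guzm\'an and P.~Potu, \emph{A framework for analysis of DEC approximations to Hodge-Laplacian problems using generalized Whitney forms}, preprint, 2025.

\bibitem[HS]{HS} B.~Helffer and J.~Sj\"ostrand, \emph{Puits multiples en m\'ecanique semi-classique IV. \'Etude du complexe de Witten}, Comm. Partial Differential Equations 10 (1985).

\bibitem[IL]{IL} T.~Iwaniec and A.~Lutoborski, \emph{Integral estimates for null Lagrangians}, Arch. Rational Mech. Anal. 125 (1993).

\bibitem[KLW]{KLW} M.~Keller, D.~Lenz and R.~K. Wojciechowski, \emph{Graphs and discrete Dirichlet spaces}, Springer, 2021.

\bibitem[Ki]{Ki} F.~Kikuchi, \emph{On a discrete compactness property for the N\'ed\'elec finite elements}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 36 (1989).

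\bibitem[KN]{KN} A.~Kostenko and N.~Nicolussi, \emph{Laplacians on infinite graphs}, Mem. Eur. Math. Soc. 3, 2023.

\bibitem[Ma]{Ma} T.~Mantuano, \emph{Discretization of Riemannian manifolds applied to the Hodge Laplacian}, Amer. J. Math. 130 (2008).

\bibitem[MN]{MN} O.~M\"uller and M.~Nardmann, \emph{Every conformal class contains a metric of bounded geometry}, Math. Ann. 363 (2015).

\bibitem[Mu]{Mu} F.~Murat, \emph{Compacit\'e par compensation}, Ann. Scuola Norm. Sup. Pisa 5 (1978).

\bibitem[Pi]{Pi} R.~Picard, \emph{An elementary proof for a compact imbedding result in generalized electromagnetic theory}, Math. Z. 187 (1984).

\bibitem[Po]{Po} O.~Post, \emph{Spectral analysis on graph-like spaces}, Lecture Notes in Math. 2039, Springer, 2012.

\bibitem[RS]{RS} M.~Reed and B.~Simon, \emph{Methods of modern mathematical physics III: Scattering theory}, Academic Press, 1979.

\bibitem[Wa]{Wa} T.~A. Wasserman, \emph{Convergence of finite element exterior calculus for the Hodge-Dirac and Hodge-Laplace problems on closed Riemannian manifolds}, arXiv:2611.12171.

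\bibitem[We]{We} A.~Weil, \emph{Sur les th\'eor\`emes de de Rham}, Comment. Math. Helv. 26 (1952).

\bibitem[Wh]{Wh} H.~Whitney, \emph{Geometric integration theory}, Princeton University Press, 1957.

\end{thebibliography}

\end{document}
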